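\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\inv}{^{-1}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The Hardy-Littlewood maximal inequality on buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
{\small We prove that the centered Hardy-Littlewood maximal operator is of weak type $(1,1)$ on every thick, regular, locally finite building, for the gallery metric and, in the affine case, for every invariant norm. The same method gives weak type $(1,1)$ for Coxeter groups, right-angled Artin groups and braid groups.}

\vspace*{0.5cm}
\centerline{{\bf MSC} (2020): 42B25, 20E42, 43A85, 20F65}

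\section{Introduction}
Let $X$ be a countable metric space whose balls $B(x,r)$ are finite. For a function $f$ on $X$ put
\[ \beta_r f(x)=\frac{1}{|B(x,r)|}\sum_{y\in B(x,r)}f(y), \qquad Mf=\sup_{r\geq 0}\beta_r|f| .\]
The maximal operator $M$ is of weak type $(1,1)$ if $\#\{Mf>t\}\leq C\|f\|_1/t$ for all $f$ and all $t>0$. In this paper we prove this inequality for buildings of arbitrary rank and type. Their balls grow exponentially, so that the classical covering arguments are not available.

For symmetric spaces of non-compact type, weak type $(1,1)$ is a theorem of Str\"omberg \cite{st}. On the non-archimedean side it is known in rank one, i.e.\ for homogeneous trees. There it follows from the work of Rochberg and Taibleson \cite{rt}, and it was proved by Cowling, Meda and Setti \cite{cms} and by Naor and Tao \cite{nt}. The work closest to ours is that of Fujiwara and Nevo \cite{fn}. They obtain weak type $(1,1)$ for hyperbolic groups. For right-angled Artin groups, Coxeter groups and braid groups they obtain a weaker inequality of type $L(\log L)^c$.

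The arguments in \cite{nt} and \cite{fn} estimate the spheres one at a time in $\ell^2$. In the presence of flats these estimates carry polynomial factors, which turn into logarithms. We compare different radii with each other instead. The averages are dominated by the successive states of an evolution which does not increase mass and which decays exponentially in $\ell^2$. At every step we remove the part of the function below the level $t$. Each portion of mass is removed only once, and afterwards it dies out in $\ell^2$. The rate of decay is irrelevant here, so polynomial factors do no harm. The removal procedure is a version of the filling scheme of Chacon and Ornstein \cite{co}. We also use the idea, familiar from ergodic theory (see e.g.\ \cite{bu}), of coding spheres by paths in a finite graph.

We obtain the stronger estimate
\[ (\ast)\qquad \sum_{n=0}^\infty \#\{x\in X:\ \beta_n f(x)>t\}\ \leq\ \frac{C}{t}\,\|f\|_1 \qquad (f\geq 0,\ t>0), \]
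in which a point is counted once for every radius at which the average is large. It holds for the gallery metric on every thick, regular, locally finite building with infinite Weyl group (Theorem 4.3). On affine buildings it holds for the distance given by any invariant norm on an apartment (Theorem 5.2). For the Euclidean norm on a Bruhat-Tits building this is the non-archimedean counterpart of Str\"omberg's theorem. No automorphisms are used, so exotic buildings are included, and we get weak type $(1,1)$ for the natural word metric on the $\widetilde A_m$-groups, which are lattices of higher rank (Corollary 5.4). Moreover, $M$ is of weak type $(1,1)$ on every group with the rapid decay property and a regular geodesic normal form (Theorem 4.4). This removes the logarithms for the three families of groups mentioned above.

We do not know whether weak type $(1,1)$ holds for every generating set of a group with rapid decay. In that generality we only prove an inequality of type $L\log\log L$ (Proposition 4.6).

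\section{Buildings and their averaging operators}
Throughout, $C$ and $c$ denote positive constants which may change from line to line. They never depend on a function, a level or a radius. We write $a\asymp b$ if $ca\leq b\leq Ca$. Countable sets carry the counting measure, and $\|\cdot\|_p$ denotes both the $\ell^p$-norm and the corresponding operator norm. A positive operator is one given by a matrix with non-negative entries, and inequalities between such operators are meant entrywise.

Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite, and let $\ell$ be its length function. For $J\subseteq S$ we denote by $W_J$ the subgroup generated by $J$. We need two consequences of the work of Brink and Howlett (see \cite{bh} and \cite{bb}, 4.8), both valid for all finitely generated Coxeter groups. First, there are only finitely many cone types
\[ \{u\in W:\ \ell(wu)=\ell(w)+\ell(u)\},\qquad w\in W. \]
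Secondly, the lexicographically first reduced words of the elements of $W$ form a regular language, i.e.\ they are the words accepted by a finite automaton.

Let $X$ be the set of chambers of a building of type $(W,S)$, with Weyl distance $\delta: X\times X\rightarrow W$ (see \cite{ab}, Chapter 5). The gallery metric is $\ell(\delta(x,y))$. We always assume that the building is thick, regular and locally finite. This means that for $s\in S$ the number $q_s$ of chambers $y$ with $\delta(x,y)=s$ is independent of $x$ and satisfies $2\leq q_s<\infty$. Bruhat-Tits buildings over local fields have these properties.

If $w=s_1\cdots s_n$ is reduced, then for every $x$ there are exactly $q_w=q_{s_1}\cdots q_{s_n}$ chambers $y$ with $\delta(x,y)=w$. Conjugate generators have the same parameter. Put
\[ T_wf(x)=\sum_{\delta(x,y)=w}f(y),\qquad A_w=q_w\inv T_w. \]
All row and column sums of $A_w$ are equal to $1$. If $\ell(vw)=\ell(v)+\ell(w)$ and $\delta(x,z)=vw$, there is exactly one $y$ with $\delta(x,y)=v$ and $\delta(y,z)=w$, and we have $T_{vw}=T_vT_w$ and $A_{vw}=A_vA_w$ (see \cite{pa}). The operator $A_s$ is self-adjoint with eigenvalues $1$ and $-1/q_s$.

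\begin{lem}
If $W_J$ is infinite, then $\sum_{s\in J}\|f-A_sf\|_2^2\geq c\|f\|_2^2$ for all $f\in\ell^2(X)$.
\end{lem}
\pf Let $m$ be the number of cone types of $W_J$, and choose $k$ with $2^k\geq 2m$. Since $W_J$ is infinite, each of its elements can be lengthened by a generator in $J$. Hence every cone type contains an element of length $k$. We choose such elements $u_1,\ldots,u_m$, and we choose a base chamber in every $J$-residue.

Let $F\subseteq X$ be finite. For $x\in F$ let $o$ be the base chamber of its residue, and let $u(x)$ be the chosen element in the cone type of $\delta(o,x)$. There are at least $2^k$ chambers $z$ with $\delta(x,z)=u(x)$. Conversely, $z$ and $u(x)$ determine $x$, because the lengths add in $\delta(o,z)=\delta(o,x)u(x)$. Hence at least $2^k|F|/m\geq 2|F|$ chambers lie within distance $k$ of $F$ in the graph of $J$-adjacency. This graph has bounded degree, so at least $c|F|$ of its edges leave $F$.

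Applying this to the level sets of $f^2$ and using the Cauchy-Schwarz inequality (see \cite{do}), we get
\[ c\|f\|_2^2\leq\sum_{s\in J}\ \sum_{\delta(x,y)=s}|f(x)-f(y)|^2=\sum_{s\in J}2q_s\langle f-A_sf,f\rangle .\]
The eigenvalues of $1-A_s$ are $0$ and $1+1/q_s$, so that $\langle f-A_sf,f\rangle\leq\|f-A_sf\|_2^2$.\epf

\begin{prop}
There is some $\theta<1$ such that $\|A_w\|_2\leq C\theta^{\ell(w)}$ for all $w\in W$.
\end{prop}
\pf Let $L$ exceed the length of every element which lies in a finite subgroup $W_J$. Cutting a reduced word into pieces of length $L$, we see that it suffices to show $\|A_w\|_2<1$ for $\ell(w)=L$. Write $w=s_L\cdots s_1$. The set $J=\{s_1,\ldots,s_L\}$ generates an infinite group.

Let $\|f\|_2=1$, and put $f_0=f$, $f_i=A_{s_i}f_{i-1}$ and $\varepsilon=1-\|f_L\|_2^2$. Looking at the two eigenspaces of $A_s$, we find
\[ \|g\|_2^2-\|A_sg\|_2^2=\frac{q_s-1}{q_s+1}\,\|g-A_sg\|_2^2\geq\frac13\,\|g-A_sg\|_2^2 .\]
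Hence $\sum_j\|f_j-f_{j-1}\|_2^2\leq 3\varepsilon$, and for all $i$ we have
\[ \|f-A_{s_i}f\|_2\leq 2\|f-f_{i-1}\|_2+\|f_{i-1}-f_i\|_2\leq 2\sqrt{3L\varepsilon}. \]
By 2.1, $\varepsilon$ is bounded below by a positive constant.\epf

\section{A filling scheme}
In this section $X$ is an arbitrary countable set. We say that a sequence $(P_n)$ of positive operators satisfies $(\ast)$ if
\[ \sum_n\#\{P_nf>t\}\leq \frac{C}{t}\,\|f\|_1\qquad\mbox{for all } f\geq 0,\ t>0. \]
The following proposition is the main step.

\begin{prop}
Let $\Omega$ be a finite set. For $\omega\in\Omega$ let $f^\omega\geq 0$ be in $\ell^1(X)$, and let $K_1^\omega,\ldots,K_N^\omega$ be positive operators with $\|K_n^\omega\|_1\leq 1$. Write $K^\omega_{n,k}=K_n^\omega\cdots K_{k+1}^\omega$, which is the identity for $k=n$. Assume that there are numbers $\varepsilon_j\geq 0$ with $E=\sum_{j\geq 0}\varepsilon_j<\infty$ such that
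\[ \Big\|\sum_\omega K_{n,k}^\omega s^\omega\Big\|_2\leq\varepsilon_{n-k}\Big\|\sum_\omega s^\omega\Big\|_2 \]
for $0\leq k\leq n\leq N$ and all non-negative $s^\omega\in\ell^1(X)$. Then the functions $u_n=\sum_\omega K^\omega_{n,0}f^\omega$ satisfy
\[ \sum_{n=0}^N\#\{u_n>t\}\leq\frac{1+E^2}{t}\,\|u_0\|_1\qquad\mbox{for all } t>0 .\]
\end{prop}
\pf Omitting the index $\omega$ will mean summing over it. Put $g_0^\omega=f^\omega$, and define recursively
\[ s_n^\omega=g_n^\omega\min(1,t/g_n),\qquad a_n^\omega=g_n^\omega-s_n^\omega,\qquad g_{n+1}^\omega=K_{n+1}^\omega a_n^\omega ,\]
where $t/0=\infty$. All these functions are non-negative, and $s_n=\min(g_n,t)$. Since $\|g_{n+1}\|_1\leq\|g_n\|_1-\|s_n\|_1$, we have
\[ \sum_n\|s_n\|_1\leq\|u_0\|_1 .\]
By induction, $K^\omega_{n,0}f^\omega=a_n^\omega+\sum_{k\leq n}K_{n,k}^\omega s_k^\omega$. Hence $u_n=a_n+b_n$, where $\|b_n\|_2\leq\sum_{k\leq n}\varepsilon_{n-k}\|s_k\|_2$.

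Wherever $a_n$ is positive, we have $s_n=t$. Therefore $\sum_n\#\{a_n>0\}\leq\|u_0\|_1/t$. Since $s_n\leq t$, Young's inequality gives
\[ t^2\sum_n\#\{b_n>t\}\leq\sum_n\|b_n\|_2^2\leq E^2\sum_n\|s_n\|_2^2\leq E^2\,t\,\|u_0\|_1 .\]
Adding the two estimates proves the claim.\epf

We will only be able to apply 3.1 to the radii in one dyadic interval. The next lemma shows that this is enough.

\begin{lem}
Let $(P_n)_{n\geq0}$ be positive operators which are bounded on $\ell^1(X)$. Assume that there are $0<\theta<1$ and $D>1$ with the following properties:

i) $\|P_n\|_2\leq C\theta^n$.

ii) Each column of $P_n$ has at most $CD^n$ non-zero entries.

iii) $\sum_{R\leq n<2R}\#\{P_nf>t\}\leq C\|f\|_1/t$ for all $f\geq 0$, $t>0$ and $R=1,2,4,\ldots$

Then $(P_n)$ satisfies $(\ast)$.
\end{lem}
\pf We may assume that $D\geq\theta\inv$ and $t=2$. The term $n=0$ is covered by Markov's inequality. For each power $R$ of $2$ write $f=f_R'+f_R''+f_R'''$, where the summands are the restrictions of $f$ to the sets
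\[ \{f\leq\theta^{-R}\},\qquad\{\theta^{-R}<f\leq D^{2R}\},\qquad\{f>D^{2R}\}. \]
For $n\geq 1$ we use the decomposition with $R\leq n<2R$.

By i) we have $\#\{P_nf_R'>1\}\leq C\theta^{2n}\theta^{-R}\|f\|_1\leq C\theta^n\|f\|_1$, which is summable. Every point lies in the support of $f_R''$ for a bounded number of $R$, so that iii) gives $\sum_n\#\{P_nf_R''>1\}\leq C\|f\|_1$. Finally, by ii),
\[ \sum_n\#\{P_nf_R'''>0\}\leq C\sum_{y\in X}\ \sum_{n:\,D^n<f(y)}D^n\leq C\|f\|_1 .\]
These three estimates imply $(\ast)$.\epf

For a function $u\geq 0$ on a countable set put $[u]=\sup_{t>0}\,t\,\#\{u>t\}$. Then $(\ast)$ says that the function $u(x,n)=P_nf(x)$ on $X\times\N$ satisfies $[u]\leq C\|f\|_1$. We will need a standard fact of Marcinkiewicz type.

\begin{lem}
Let $H$ be a non-negative matrix on a countable set $Y$, and let $0<p<1$. Assume that the sums $\sum_yH(x,y)$ and $\sum_xH(x,y)^p$ are all bounded by some constant $C_0$. Then $[Hu]\leq C[u]$ for all $u\geq0$.
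\end{lem}
\pf Given $t>0$, put $\tau=t/(2C_0)$ and let $v$ be the restriction of $u$ to $\{u>\tau\}$. Then $Hu\leq Hv+t/2$. As $p<1$, we have
\[ \sum_x(Hv)(x)^p\leq C_0\sum_yv(y)^p\leq C_0\sum_{j\geq0}(2^{j+1}\tau)^p\,\frac{[u]}{2^j\tau}\leq C[u]\,t^{p-1}. \]
Hence $\#\{Hv>t/2\}\leq C[u]/t$.\epf

\section{Gallery metrics and word metrics}
Consider a finite directed graph with vertex set $V$. Loops and multiple edges are allowed, and we assume that there is at least one cycle. Suppose that each edge $e$ carries a matrix $T_e$ on $X$ with non-negative integer entries, all of whose row and column sums are equal to some $q_e\geq1$. For a path $\pi=e_1\cdots e_n$ put $T_\pi=T_{e_n}\cdots T_{e_1}$, and call $q_\pi=q_{e_1}\cdots q_{e_n}$ its weight. Every vertex counts as a path of length zero. We define
\[ S_n=\sum_{|\pi|=n}T_\pi,\qquad z_n=\sum_{|\pi|=n}q_\pi ,\]
and we write $z_n(a)$ for the total weight of the paths of length $n$ starting in $a\in V$.

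Let $\lambda\geq 1$ be the spectral radius of the matrix $Q$ with entries $Q_{ab}=\sum_{e:a\rightarrow b}q_e$. We call a strongly connected component maximal if the corresponding block of $Q$ has spectral radius $\lambda$. Let $k(a)$ be the largest number of maximal components met by a path starting in $a$, and put $V'=\{a\in V:k(a)\geq1\}$. The following consequence of the Perron-Frobenius theorem is well known.

\begin{lem}
For $a\in V'$ we have $z_n(a)\asymp(n+1)^{k(a)-1}\lambda^n$. There is some $\mu<\lambda$ such that $z_n(a)\leq C\mu^n$ for $a\notin V'$. In particular, $z_n\asymp(n+1)^\kappa\lambda^n$ for some integer $\kappa\geq0$.
\end{lem}
\pf Using a positive eigenvector, we see that the paths of length $n$ which start in a given vertex and stay in its component have total weight $\asymp\lambda^n$ if the component is maximal. Otherwise the weight is at most $C\mu_0^n$ for some $\mu_0<\lambda$. Any path consists of at most $|V|$ such pieces, joined by single edges. Summing over the lengths of the pieces gives the upper bounds.

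For the lower bound fix $k=k(a)$ maximal components lying on a path from $a$, and let $n$ be large. Choose $n_1,\ldots,n_{k-1}\geq 0$ with sum at most $n/2$. Go from $a$ to the first component by a shortest route, follow an arbitrary path of length $n_1$ inside it, go to the second component by a shortest route, and so on, spending the remaining time in the last component. Each choice of the $n_i$ contributes a weight of at least $c\lambda^n$, and a given path arises from a bounded number of choices.\epf

\begin{thm}
Assume that $\|S_n\|_2\leq C(\theta\lambda)^n$ for some $\theta<1$. Then the operators $P_n=z_n\inv(S_0+\ldots+S_n)$ satisfy $(\ast)$.
\end{thm}
\pf Since $S_n$ is a non-zero integer matrix, we have $\|S_n\|_2\geq1$. Hence $\lambda>1$, and we may take $\mu>1$ in 4.1. Let $S_n'$ be the sum of the $T_\pi$ over those paths of length $n$ which stay in $V'$. We first show that the operators $P_n'=z_n\inv S_n'$ satisfy $(\ast)$. Condition i) of 3.2 holds by assumption, and ii) holds because $S_n$ is an integer matrix with column sums $z_n$.

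To check iii), fix $R\geq 1$ and put
\[ h_n(a)=z_{4R-n}(a)/z_{4R}\qquad(a\in V',\ 0\leq n\leq 2R). \]
We define operators $K_n$ on functions on $X\times V'$ by
\[ (K_nu)(\cdot,b)=\sum_{a\in V'}\ \sum_{e:a\rightarrow b}\frac{h_n(b)}{h_{n-1}(a)}\,T_eu(\cdot,a). \]
As $\sum_{b\in V'}Q_{ab}h_n(b)\leq h_{n-1}(a)$, we have $\|K_n\|_1\leq1$. If $b$ can be reached from $a$, then $k(b)\leq k(a)$. In this case 4.1 shows that $h_n(b)/h_j(a)\leq C\lambda^{j-n}$ for $0\leq j\leq n\leq 2R$. Hence every block of $K_n\cdots K_{j+1}$ is bounded by $C\lambda^{j-n}S_{n-j}$, so that this product has $\ell^2$-norm at most $C\theta^{n-j}$, uniformly in $R$.

Therefore we can apply 3.1 on $X\times V'$, with $\Omega$ consisting of one element and $u_0(x,a)=h_0(a)f(x)$. Note that $\|u_0\|_1\leq\|f\|_1$ and that
\[ u_n(\cdot,b)=h_n(b)\sum_\pi T_\pi f, \]
where $\pi$ runs over the paths of length $n$ in $V'$ which end in $b$. For $R\leq n\leq2R$ we have $h_n(b)\geq cR^{-\kappa}\lambda^{-n}\geq c/z_n$, whence $P_n'f\leq C\sum_bu_n(\cdot,b)$. Thus 3.1 yields iii), and $(P_n')$ satisfies $(\ast)$.

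It remains to deal with the paths that leave $V'$. Such a path never returns to $V'$. Let $U_m$ be the sum of the $T_\pi$ over the paths of length at most $m$ all of whose vertices, except possibly the first one, lie outside $V'$. Its row and column sums are at most $C\mu^m$. Cutting each path at its last vertex in $V'$, or at its starting point if there is none, we get $S_0+\ldots+S_n\leq\sum_{m=0}^nU_mS'_{n-m}$. Since $z_n\geq c\lambda^mz_{n-m}$, it follows that
\[ P_nf\leq C\sum_{m=0}^n\lambda^{-m}U_mP'_{n-m}f .\]
Define a matrix $H$ on $X\times\N$ by $H((x,n),(y,n-m))=\lambda^{-m}U_m(x,y)$ for $0\leq m\leq n$, all other entries being zero. Its row sums are bounded. Choose $0<p<1$ with $\lambda^p>\mu$. The entries of $U_m$ are integers, so the $p$-th powers of the entries in a column of $H$ add up to at most $C\sum_m\lambda^{-pm}\mu^m<\infty$. Now our claim follows from 3.3.\epf

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S$. By a regular geodesic normal form we mean a regular language of geodesic words in $S$ which maps bijectively to $\Gamma$. Take a deterministic automaton for it, and delete all states which do not lie on an accepted path. We obtain a graph as above, whose edges are labelled by elements of $S$. The label of any path is a subword of an accepted word, hence geodesic. Two different paths with the same endpoints represent different elements, for otherwise two accepted words would represent the same element. Therefore

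\medskip
\noindent$(\dagger)$\quad every path of length $n$ represents an element of length $n$, and each element of length $n$ is represented by at least one and at most $|V|^2$ paths.

\begin{thm}
Let $X$ be the set of chambers of a thick, regular, locally finite building with infinite Weyl group, endowed with the gallery metric. Then the ball averages satisfy $(\ast)$. In particular, $M$ is of weak type $(1,1)$.
\end{thm}
\pf We use the normal form of $W$ from section 2, and we attach the matrix $T_s$ to each edge with label $s$. If $\pi$ represents $w$, then $T_\pi=T_{w\inv}$. By $(\dagger)$ we have
\[ \sum_{\ell(w)=n}T_w\ \leq\ S_n\ \leq\ |V|^2\sum_{\ell(w)=n}T_w .\]
Hence $|B(x,n)|\geq cz_n$ and $\beta_n\leq CP_n$. Moreover, 2.2 gives $\|S_n\|_2\leq C\theta^nz_n$. By 4.1, the hypothesis of 4.2 holds after increasing $\theta$ slightly.\epf

Recall that $\Gamma$ has the rapid decay property if there is some $a\geq 0$ such that convolution with any function $\varphi$ supported in the ball of radius $n$ has $\ell^2$-norm at most $C(n+1)^a\|\varphi\|_2$ (see \cite{jo}).

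\begin{thm}
Let $\Gamma$ be a group with the rapid decay property which has a regular geodesic normal form with respect to $S$. Then $M$ is of weak type $(1,1)$ for the word metric defined by $S$. If $\Gamma$ has exponential growth, then $(\ast)$ holds.
\end{thm}
\pf We may assume that $\Gamma$ is infinite. To an edge with label $s$ we attach the operator $T_sf(x)=f(xs\inv)$. By $(\dagger)$, the sphere of radius $n$ has $\asymp z_n$ elements and $\beta_n\leq CP_n$. If $\lambda=1$, then $|B(x,n)|\asymp(n+1)^{\kappa+1}$ by 4.1, so that the counting measure is doubling and Vitali's covering argument applies. If $\lambda>1$, rapid decay gives $\|S_n\|_2\leq C(n+1)^az_n^{1/2}$, and we can use 4.2.\epf

\begin{cor}
The operator $M$ is of weak type $(1,1)$ on all finitely generated Coxeter groups and right-angled Artin groups with their standard generators, and on all braid groups with the generating set formed by the simple braids and their inverses.
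\end{cor}
\pf Regular geodesic normal forms are constructed in \cite{bh}, \cite{hm} and \cite{ch}, respectively. Rapid decay is proved in \cite{cr} for the first two families and in \cite{bm} for braid groups.\epf

Without a normal form, a simpler splitting gives the following estimate. Bounds of this shape are known for lacunary maximal operators, see \cite{stw}.

\begin{prop}
For every word metric on a finitely generated group with the rapid decay property we have
\[ \#\{Mf>t\}\leq C\sum_y\frac{|f(y)|}{t}\,\log\log\Big(e^2+\frac{|f(y)|}{t}\Big). \]
\end{prop}
\pf Put $b_n=|B(x,n)|$, so that $\|\beta_n\|_2\leq C(n+1)^ab_n^{-1/2}$. If the group is amenable, then $\|\beta_n\|_2=1$. In this case it has polynomial growth, hence it is virtually nilpotent by \cite{gr}, and the counting measure is doubling. So we may assume that it is not amenable, which implies $b_{n+1}\geq(1+c)b_n$.

Let $f\geq0$ and $t=2$. Put $l_n=b_n(n+1)^{-2a-2}$, and let $f_n'$, $f_n''$ and $f_n'''$ be the restrictions of $f$ to the sets $\{f\leq l_n\}$, $\{l_n<f\leq b_n\}$ and $\{f>b_n\}$. As in the proof of 3.2, both $\sum_n\#\{\beta_nf_n'>1\}$ and $\sum_n\#\{\beta_nf_n'''>0\}$ are at most $C\|f\|_1$. Besides, $\#\{\beta_nf_n''>1\}\leq\|f_n''\|_1$.

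For a given $y$ let $n_0$ be minimal with $b_{n_0}\geq f(y)$. Then $n_0\leq C\log(2+f(y))$. If $f_n''(y)\neq0$, then $n\geq n_0$ and $(1+c)^{n-n_0}\leq(n+1)^{2a+2}$. This leaves at most $C\log(2+n_0)$ values of $n$, which proves the claim.\epf

\section{Norms on affine buildings}
From now on we assume that $W$ is affine, possibly reducible. Thus $W$ acts as a cocompact reflection group on a Euclidean space $\Lambda$ of dimension $m$. We choose the origin $0$ in the interior of the fundamental alcove. The linear parts of the elements of $W$ form a finite reflection group $W_0$. Let $|\cdot|$ be any $W_0$-invariant norm on $\Lambda$, and let $B$ be its closed unit ball. On the set $X$ of chambers we consider the distance
\[ d(x,y)=|\delta(x,y)\,0| .\]
Its balls have cardinality $b(r)=\sum_{|w0|\leq r}q_w$. Since $|w\inv0|=|w0|$ and $q_{w\inv}=q_w$, we have
\[ \beta_r=b(r)\inv\sum_{|w0|\leq r}q_wA_{w\inv} .\]

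If $z\in\Lambda$ does not lie on a wall, we write $w(z)$ for the element of $W$ mapping the fundamental alcove to the alcove of $z$. There is an integer $r_0$ such that $|w(z)0-z|\leq r_0$ for all such $z$.

Each wall has a parameter, namely $q_s$ if its reflection is conjugate to $s$, and $q_{w(z)}$ is the product of the parameters of the walls separating $0$ from $z$. The walls fall into finitely many parallel classes, and each class, together with its parameters, is periodic. Hence
\[ q_{w(z)}\asymp e^{h(z)},\qquad h(z)=\sum_\alpha|\alpha(z)| ,\]
where $\alpha$ runs over suitably normalized linear forms defining these classes. The function $h$ is a $W_0$-invariant norm which is linear on each closed Weyl chamber of $W_0$. Similarly, if $w=w(z')\inv w(z)$, then
\begin{equation}
c|z-z'|-C\leq\ell(w)\leq C|z-z'|+C .
\end{equation}

Let $\eta>0$ be the maximum of $h$ on $B$, and put $\varphi=\eta-h$. For $r>0$ we define a probability measure on $B$ by
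\[ d\mu_r(v)=I(r)\inv e^{-r\varphi(v)}\,dv,\qquad I(r)=\int_Be^{-r\varphi(v)}\,dv .\]

\begin{lem}
i) We have $I(2r)\geq2^{-m}I(r)$. Hence $\mu_n\leq2^m\mu_R$ for $R\leq n\leq2R$, and $I(n)\geq cn^{-m}$ for $n\geq1$.

ii) We have $b(r+1)\leq Cb(r)$ for all $r\geq0$. If $r\in\N$ and $n=r+r_0$, then
\[ \beta_r\leq C\int_BA_{w(nv)\inv}\,d\mu_n(v). \]
\end{lem}
\pf i) By invariance we may integrate over the intersection of $B$ with a closed Weyl chamber. On this convex set $\varphi$ is affine and vanishes at some point $v_0$. The map $v\mapsto(v+v_0)/2$ sends the set into itself, halves $\varphi$ and has Jacobian $2^{-m}$. This proves the first claim. The others follow because $\varphi\geq0$ on $B$.

ii) Put $J(r)=\int_{rB}e^{h(z)}dz=r^me^{\eta r}I(r)$. Since $I$ is decreasing, we have $J(r+1)\leq CJ(r)$ for $r\geq1$. Summing over alcoves gives $cJ(r-r_0)\leq b(r)\leq CJ(r+r_0)$ for $r>r_0$. Hence $b(r)\asymp J(r+r_0)$ for all $r\geq 0$, which proves the first claim. If $|w0|\leq r$, then the alcove of $w$ is contained in $nB$. Therefore the set of all $v$ with $w(nv)=w$ has $\mu_n$-measure at least $cq_w/J(n)\geq cq_w/b(r)$.\epf

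\begin{thm}
Let $X$ be the set of chambers of a thick, regular, locally finite affine building. For every $W_0$-invariant norm, the ball averages with respect to $d$ satisfy $(\ast)$, and $M$ is of weak type $(1,1)$.
\end{thm}
\pf By 5.1 ii) we have $\beta_r\leq C\beta_{\lceil r\rceil}$ for real $r\geq 0$. Hence it suffices to prove $(\ast)$ for the integrals in 5.1 ii).

On $\frac12B$ we have $\varphi\geq\eta/2$, so that $\mu_n(\frac12B)\leq Cn^me^{-n\eta/2}$. The corresponding parts of the integrals have summable $\ell^1$-norms, and they satisfy $(\ast)$ by Markov's inequality. It remains to consider
\[ P_n=\int_{B'}A_{w(nv)\inv}\,d\mu_n(v)\qquad(n\geq1), \]
where $B'=B\setminus\frac12B$. We put $P_0=0$ and check the conditions of 3.2. By (1), the length of $w(nv)$ lies between $cn-C$ and $Cn+C$ for all $v\in B'$. Hence i) follows from 2.2, and ii) holds because the adjacency graph of $X$ has bounded degree.

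Now fix $R\geq1$. For $R\leq n<2R$ and $f\geq0$ we have, by 5.1 i),
\[ P_nf\leq2^mu_n,\qquad\mbox{where}\quad u_n=\int_{B'}A_{w(nv)\inv}f\,d\mu_R(v). \]
Almost every $v\in B'$ defines a sequence $\omega=(w_n)_{R\leq n<2R}$ by $w_n=w(nv)$. These sequences form a finite set $\Omega$. Let $p_\omega$ be the $\mu_R$-measure of the set of all $v\in B'$ giving rise to $\omega$, and put
\[ f^\omega=p_\omega A_{w_R\inv}f,\qquad K_n^\omega=A_{w_n\inv w_{n-1}}\quad(R<n<2R). \]
A ray from $0$ crosses each wall at most once. Hence the lengths add in the products $w_n=w_k(w_k\inv w_n)$ for $k\leq n$, and we find
\[ K^\omega_{n,k}=A_{w_n\inv w_k},\qquad u_n=\sum_\omega K^\omega_{n,R}f^\omega .\]

Put $j=n-k$. By (1), all the elements $w_n\inv w_k$ lie in the set $W(j)$ of those $w$ with $cj-C\leq\ell(w)\leq Cj+C$. This set has at most $C(j+1)^m$ elements. For non-negative functions $s^\omega$ with sum $s$, Proposition 2.2 therefore gives
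\[ \Big\|\sum_\omega K^\omega_{n,k}s^\omega\Big\|_2\leq\sum_{w\in W(j)}\|A_ws\|_2\leq C(j+1)^m\theta^{cj}\|s\|_2 .\]
The factors on the right are summable and independent of $R$. Since $\|K_n^\omega\|_1=1$ and $\|u_R\|_1\leq\|f\|_1$, we can apply 3.1 with the indices shifted by $R$. This proves condition iii) of 3.2.\epf

Finally we pass from chambers to vertices and to groups. Any two points of the geometric building lie in an apartment, and measuring their difference with $|\cdot|$ defines a distance $d'$. It differs by a bounded amount from the distance $d$ of any two chambers containing these points. For the Euclidean norm, $d'$ is the usual CAT(0) metric.

\begin{cor}
Let $Y$ be the set of vertices of the building, the set of special vertices, or an orbit of a group acting properly and cocompactly by automorphisms. Then the ball averages of $(Y,d')$ satisfy $(\ast)$, and $M$ is of weak type $(1,1)$ on $Y$.
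\end{cor}
\pf Choose for every $y\in Y$ a chamber $p(y)$ whose closure contains $y$. The fibres of $p$ have bounded cardinality, and every chamber lies within bounded distance of $Y$. By 5.1 ii), the balls of radius $r$ in $Y$ therefore have $\asymp b(r)$ elements. For $f\geq0$ on $Y$ put $g(x)=\sum_{p(y)=x}f(y)$, so that $\|g\|_1=\|f\|_1$. There is an integer $r_1$ such that the average of $f$ over the ball of radius $r$ around $y$ is at most $C\beta_{\lceil r\rceil+r_1}g(p(y))$. Now apply 5.2.\epf

An $\widetilde A_m$-group is a group acting simply transitively, by type rotating automorphisms, on the vertices of a thick, locally finite building of type $\widetilde A_m$ (see \cite{cmsz} and \cite{ca}). Its natural generators are the elements which move a fixed vertex to one of its neighbours.

\begin{cor}
On every $\widetilde A_m$-group the ball averages for the natural word metric satisfy $(\ast)$, and $M$ is of weak type $(1,1)$.
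\end{cor}
\pf The word metric is the graph metric on the vertices. Retractions onto apartments do not increase it, so it can be computed in an apartment. If we identify the vertices of an apartment with ${\mathbb{Z}}^{m+1}/{\mathbb{Z}}(1,\ldots,1)$, it is given by the norm $|z|=\max_iz_i-\min_iz_i$. This norm is invariant under $W_0$, so that 5.3 applies.\epf

\end{document}
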